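# Nearly tight bounds in the structure theorem for 3-coloring triangle-free graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Lidický proved that a triangle-free graph on a surface of Euler genus g, with boundary of total length k, has a subgraph of bounded size whose faces all have explicitly known 3-coloring behavior. We show that the size can be taken to be 2^{O(k + g log³ g)}, and that 2^{Ω(k+g)} is necessary. The method also reduces the edge-width needed to 3-color quadrangulations from O(g log g) to O(log⁴ g).

## 1. Introduction

### Definitions

Graphs are simple, and colors are elements of ℤ₃. Surfaces are compact and connected. Their boundary components are called *cuffs*. When a graph G is embedded in a surface Σ, every cuff is traced by a cycle of G, and B denotes the union of these *boundary cycles*.

Let H be a subgraph containing B and let h be a face of H. We write |h| for the total length of the boundary walks of h. We write G_h for the part of G in the closure of h, cut open along those walks, so that G_h is embedded in a surface with interior h. A *precoloring of h* is a 3-coloring of the subgraph of H bounding h.

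A *quadrangulation* is an embedded graph whose faces are disks bounded by 4-cycles. For a coloring ψ and a directed edge uv, let δ_ψ(uv) ∈ {1, −1} be congruent to ψ(v) − ψ(u) modulo 3. Extend δ_ψ additively to walks.

Orient the facial cycles and the boundary cycles B_i of a quadrangulation, consistently if the surface is orientable. Let m be the number of edges traversed twice in the same direction. A coloring ψ of B satisfies the *winding number constraint* if

- ∑ δ_ψ(B_i) = 0, in the orientable case;
- ∑ δ_ψ(B_i) ≡ 2m (mod 4), in the non-orientable case.

The constraint is necessary for ψ to extend [DL]. Call the quadrangulation *free* if it is also sufficient.

Consider the part of a quadrangulated cylinder between two non-crossing non-contractible ℓ-cycles, which may meet or coincide. It is a *forced extension quadrangulation* if it has no shorter non-contractible cycle and the two cycles are linked in it by a sequence of non-contractible ℓ-cycles, each meeting the next. It is *wide* if the two cycles are at distance at least 4ℓ.

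*Patched Thomas–Walls graphs* are an explicit family of graphs in the cylinder, defined in [DL]. The only property we use is that those with two disjoint boundary cycles contain an odd cycle.

A *decomposition* of G is a subgraph H ⊇ B in which every face h satisfies one of the following.

- **(a)** Every precoloring of h extends to G_h.
- **(b)** G_h is a quadrangulation, and every precoloring of h satisfying the winding number constraint extends to G_h.
- **(c)** h is a cylinder, and G_h is a wide forced extension quadrangulation whose boundary cycles have length divisible by 3.
- **(d)** h is a cylinder, and G_h is a patched Thomas–Walls graph.

Call G *admissible* if it is triangle-free and every contractible cycle of length at most 5 bounds a face.

### Previous results

The following theorem refines one of Dvořák, Král' and Thomas [DKT6].

**Theorem A** (Dvořák and Lidický [DL, Theorem 1.5]). *For all g and k there is a number β such that every admissible graph with |E(B)| ≤ k, on a surface of Euler genus at most g, has a decomposition with at most β vertices.*

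Let β(g,k) be the least such number. Neither [DKT6] nor [DL] states a general estimate for it. For quadrangulations of the disk, [DL] gives the bound 2^{k/2}. I know of no later general upper bound and of no superpolynomial lower bound.

A related question concerns *edge-width*, the length of a shortest non-contractible cycle. Quadrangulations of closed surfaces with large edge-width are free. This is due to Hutchinson [H] for orientable surfaces, and to Mohar and Seymour [MS] and Nakamoto, Negami and Ota [NNO] for non-orientable ones. The best bound I know is that of Bang, Dvořák, Heath and Lidický [BDHL]: edge-width of order g log g suffices on orientable surfaces.

### New results

**Theorem 1.** *There are absolute constants c₁, c₂ > 0 such that*

$$2^{\,c_1(k+g)}\;\le\;\beta(g,k)\;\le\;2^{\,c_2\,(k+g\log^3(g+2))}.$$

*The upper bound holds for all g and k, and the lower bound holds whenever g + k is sufficiently large.*

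Thus Theorem A holds, with the same hypotheses and outcomes, with a nearly optimal bound. In particular, log β(g,k) = Θ(k) for large k ≥ g log³(g+2), with absolute implied constants. I do not know whether the factor log³ g can be removed.

**Theorem 2.** *There is an absolute constant C such that every quadrangulation of a closed surface of Euler genus g with edge-width at least C log⁴(g+2) is free. In particular, it is 3-colorable if the surface is orientable.*

As in [BDHL], we view colorings as lattice points in a polytope of homology classes of flows. Our main step shows that when a suitable lattice point is missing, some number d of dimensions of homology can be destroyed at a cost nearly linear in d. This is in the spirit of the subspace flatness problem of Kannan and Lovász [KL]. We then cut the surface so that the boundary of each individual piece grows by only a constant times this cost.

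## 2. Preliminaries

Decompositions compose. If H ⊇ B and we choose a decomposition of every G_h, then the union of their images is a decomposition of G. Isolated vertices are always discarded from subgraphs.

### Quoted results

We use Theorem A for the cylinder with k = 8, and the following results. The numbering of [DL] is that of the arXiv version.

**(Q1)** [DL, Corollary 3.2] A quadrangulation of the disk with boundary length k has a decomposition with at most 2^{k/2} vertices.

In (Q2)–(Q4), Q is a quadrangulation of the cylinder whose boundary cycles C₁ and C₂ are at distance at least 4·max(|C₁|,|C₂|).

**(Q2)** [DL, Lemma 3.3, due to Dvořák, Král' and Thomas] If every other non-contractible cycle is longer than both C₁ and C₂, then Q is free.

**(Q3)** [DL, Lemma 3.4] Suppose |C₁| = |C₂| = ℓ and no non-contractible cycle is shorter. If some non-contractible ℓ-cycle splits Q into two parts, neither of which is a forced extension quadrangulation, then Q is free.

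**(Q4)** [DL, Lemma 2.3] If Q is a forced extension quadrangulation, then every precoloring ψ that satisfies the winding number constraint and has |δ_ψ(C₁)| ≠ |C₁| extends. In particular, Q is free unless 3 divides |C₁|.

**(Q5)** [DKT6, Lemma 5.2; restated as DKT7, Theorem 2.1] Let G be triangle-free, with no non-contractible 4-cycle, on a surface of Euler genus g other than the sphere. Then G has a subgraph H ⊇ B all of whose faces satisfy (a), and whose faces other than disks of length 4 have total length O(g + |E(B)|).

The sources state (Q5) as a weight inequality w_η(H) ≤ w_η(B). The right side is O(g + |E(B)|). On the left side, disks of length 4 contribute 0 and every other face f contributes at least |f|/10⁴.

### A topological lemma

For a surface of Euler genus g with c cuffs, put κ = 2g + c. For a face h, let g(h) and κ(h) refer to the surface with interior h. The *corank* cr(h) is the codimension of the image of H₁(h;ℝ) in H₁(Σ;ℝ). A subgraph X ⊇ B is *reduced* if none of its components lies in a disk in the interior of Σ.

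**Lemma 3.**

1. *If h is a face of a reduced subgraph X, then κ(h) ≤ κ(Σ). Equality implies that X lies in disjoint annular neighborhoods of the cuffs. If Σ is orientable, then κ(h) ≤ κ(Σ) − cr(h).*
2. *Let Σ be orientable with n = dim H₁(Σ;ℝ) ≥ 2. Two disjoint faces, possibly of different subgraphs, cannot both have corank less than n/3.*

*Proof.* Remove a thin collar from h to obtain a compact surface R. Let N_i be the components of the closure of Σ∖R. Suppose N_i has Euler genus g_i, shares a_i ≥ 1 circles with R, and contains b_i cuffs of Σ. Euler's formula gives g(Σ) − g(h) = ∑(g_i + 2a_i − 2). Hence

κ(Σ) − κ(h) = ∑(2g_i + 3a_i + b_i − 4).

If X is reduced, no N_i is a disk. Every summand is then nonnegative, and it is zero only when (g_i,a_i,b_i) = (0,1,1).

If Σ is orientable, the exact sequence of the pair (Σ,R) and excision give cr(h) = ∑ e_i, where

e_i = dim H₁(N_i, N_i∩R) = g_i + a_i + b_i − 2 + [b_i = 0].

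Here the bracket is 1 if b_i = 0 and is 0 otherwise. Unless N_i is a disk, e_i ≤ 2g_i + 3a_i + b_i − 4. This proves (1).

A face h′ disjoint from h lies in some N_i. Therefore

n − cr(h′) ≤ dim H₁(N_i) ≤ e_i + 1 ≤ cr(h) + 1.

If both coranks are at most (n−1)/3, this forces n ≤ 1. ∎

We also use the standard fact that the Euler genera of disjoint subsurfaces sum to at most g(Σ).

## 3. A covering lemma for circulations

In this section D is a finite digraph whose arcs have capacities cap(a) ≥ 1/2. The first lemma is a form of Seymour's region-growing argument [S].

**Lemma 4.** *Let z ≥ 0 be arc lengths with ∑ cap(a)z(a) ≤ τ, where τ ≥ 1. Put K = 4 ln log₂(8τ). There is an arc set F with cap(F) ≤ Kτ ln(8τ) such that the z-distance from u to v is at most 1 whenever u and v lie in the same strong component of D − F.*

*Proof.* For a vertex set S, let vol(S) be the sum of cap(a)z(a) over the arcs of D[S]. The function Ψ(x) = Kx·max(0, ln 8x) is nondecreasing and superadditive. We show by induction on |S| that D[S] can be treated at cost at most Ψ(vol(S)).

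We may assume that D[S] is strongly connected and has vertices u, v with dist(u,v) > 1 in D[S]. Put x = vol(S). For r < 1/2, let S_r be the set of vertices at distance at most r from u, and put

μ(r) = vol(S_r) + ∑_{ab leaving S_r} cap(ab)·(r − dist(u,a)).

This quantity and its analogue for distances to v sum to at most x. By symmetry, assume that μ(r) ≤ x/2 for all r < 1/2.

The function μ is piecewise linear, with upward jumps only. Its slope is the capacity of the arcs leaving S_r, which is at least 1/2. So μ(1/4) ≥ 1/8. On [1/4, 1/2), the function ln log₂(x/μ(r)) therefore decreases from at most K/4 and stays nonnegative. Hence some r in this interval satisfies μ′(r) ≤ Kμ ln(x/μ), where μ = μ(r).

Delete the arcs leaving S_r, and apply induction to S_r and S∖S_r. The total cost is at most

Kμ ln(x/μ) + Kμ ln(8μ) + K(x − μ) ln(8x) = Ψ(x). ∎

Now label the arcs by elements of a full-rank lattice Λ in a real vector space E. Labels of walks and circulations are defined by linearity. Let P ⊆ E be the set of labels of circulations f with 0 ≤ f ≤ cap. This set is convex and contains 0. For an arc set F, let def(F) be the codimension of the span of the labels of the directed cycles of D − F.

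**Lemma 5.** *For n ≥ 2 there is a positive integer λ = λ(n) = O(log³ n) with the following property. If dim E ≤ n and cap(F) ≥ λ·def(F) for every arc set F, then P + 24Λ = E.*

*Proof.* Put

- s = (32 ln(8n^{3/2}))^{1/2},
- M = 144(s+1)(1 + log_{4/3} n),
- λ = ⌈2M(1 + 4 ln(8Mn)·ln log₂(8Mn))⌉.

Then λ = O(log³ n). Let m = dim E ≥ 1 and ε = 6(s+1)/M. We prove the following claim.

(∗) *There is a subspace L of dimension at least m/4, spanned by lattice vectors, such that εP + Λ contains a translate of L.*

The claim implies the lemma. Indeed, the hypothesis passes to E/L with the quotient lattice. If E = L + Λ + ε′P, then (∗) gives E = Λ + (ε+ε′)P. The dimension reaches zero after at most 1 + log_{4/3} n steps. Hence E = Λ + P/24, as required.

*Step 1: packing cycles.* Let r = ⌈m/2⌉. A *tuple* is a set of r directed cycles with linearly independent labels.

Take any lengths z ≥ 0 with ∑ cap(a)z(a) = Mm. Delete the arcs of length greater than 1 and apply Lemma 4. The total capacity deleted is at most λm/2. By hypothesis, the labels of the remaining directed cycles span a space of dimension at least r.

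In each remaining strong component fix a root. For each vertex x of the component, choose paths A_x from the root to x and A′_x from x to the root, each of length at most 1. The label of a directed cycle in the component is the sum, over its arcs xy, of the label of A_x·xy·A′_y minus the label of A_x·A′_x. These closed walks split into directed cycles of length at most 3. So some tuple has total length at most 3r ≤ (3/M)·∑ cap(a)z(a).

By the minimax theorem, there is a random tuple in which the expected number of cycles through each arc a is at most 3cap(a)/M. Let w_j > 0 be the probabilities of the cycles that occur, and let v_j be their labels. Put

Z = ∑ w_j [−v_j, v_j].

A translate of Z is contained in (6/M)P.

*Step 2: choosing a norm.* By Lewis's lemma [L], the span E′ of the v_j has an inner product for which, with u_j = v_j/|v_j|,

(1)  y = ∑ w_j ⟨y,u_j⟩ v_j for all y ∈ E′.

(To obtain it, maximize |det A| subject to ∑ w_j|Av_j| ≤ dim E′ and use Lagrange multipliers.)

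By (1), Z contains the unit ball of E′. Taking traces in (1) gives ∑ w_j|v_j| ≤ m. So the labels of some tuple have norms summing to at most m ≤ 2r. At least r/2 of these labels, say b₁,…,b_q, have norm at most 4. Let L be their span.

*Step 3: rounding.* Fix x ∈ L. We use a randomized form of Babai's nearest-plane rounding [B]. Let b_i* be the Gram–Schmidt vectors of b₁,…,b_q. For i = q,…,1, subtract an integer multiple of b_i, obtained by rounding the current coefficient of b_i* up or down without bias. The result is

y = ∑ ξ_i b_i* ∈ x + Λ,

where ξ_q,…,ξ₁ are martingale differences with |ξ_i| ≤ 1.

We have |y| ≤ 4√n and ∑_i ⟨b_i*,u_j⟩² ≤ 16. By Azuma's inequality,

Pr(|⟨y,u_j⟩| > s) ≤ 2exp(−s²/32) = 1/(4n^{3/2}).

Let y′ be the sum of those terms of (1) with |⟨y,u_j⟩| > s. Its expected norm is at most n·4√n/(4n^{3/2}) = 1. So y′ ∈ Z for some outcome. Since y − y′ ∈ sZ always holds, we get x ∈ (s+1)Z + Λ. This proves (∗). ∎

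## 4. Quadrangulations

### 4.1. Cylinders

The next proof follows that of [DL, Lemma 3.5] and keeps track of sizes.

**Lemma 6.** *A quadrangulation of the cylinder whose boundary cycles C₁, C₂ have length at most k has a decomposition with 2^{O(k)} vertices.*

*Proof.* For non-crossing non-contractible cycles K, K′ of length at most k, write [K,K′] for the part between them. Call this part *short* if K and K′ are at distance less than 4k in it. Call it *finished* if it is short, free, or of type (c).

Adding a shortest path between K and K′ cuts a short part into disks of total boundary length at most 10k. By (Q1), every finished part can therefore be decomposed using 2^{O(k)} vertices. It suffices to cut [C₁,C₂] into O(2^k) finished parts.

Suppose [C₁,C₂] is not finished. Let ℓ be the least length of a non-contractible cycle other than C₁ and C₂. By (Q2), ℓ ≤ k. Take a maximal non-crossing sequence K₁,…,K_m of such ℓ-cycles, ordered from C₁ to C₂. Each of [C₁,K₁] and [K_m,C₂] is finished or has a larger value of ℓ. We recurse on these two parts, to depth at most k.

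It remains to treat [K₁,K_m], which we may assume is not finished. Let i be the largest index for which [K₁,K_i] is a forced extension quadrangulation. If i < m, then [K_{i+1},K_m] is also one, by (Q3). These parts are finished by (Q4). The part [K_i,K_{i+1}] is finished by (Q2) and the maximality of the sequence. So [K₁,K_m] splits into at most three finished parts. ∎

### 4.2. Forms

A *form* on a quadrangulation is an antisymmetric real function on directed edges that sums to zero around each face. For a function π on the vertices, put dπ(uv) = π(v) − π(u).

**Lemma 7.** *Let ψ be a coloring of B satisfying the winding number constraint. There is an integer form α, equal to δ_ψ on B, with the following property. Suppose that*

|α + 6ζ + dπ| ≤ 1 on every edge,

*where ζ is an integer form vanishing on B and π is a real function vanishing on V(B). Then ψ extends to a 3-coloring.*

*Proof.* Extend ψ to an arbitrary map γ from the vertices to ℤ₃. Choose an antisymmetric function α with odd integer values, congruent to dγ modulo 3 and equal to δ_ψ on B. Its face sums are divisible by 6. By adding multiples of 6 on edges dual to a spanning tree of the dual graph, make all face sums zero except possibly one. Call the remaining sum t.

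Sum α over all facial and boundary cycles. In the orientable case, the winding number constraint gives t = 0. In the non-orientable case it gives t ≡ 0 (mod 4), so 12 divides t. Pushing the value 6 around a one-sided closed dual walk changes t by ±12 and changes no other face sum. So we can make t = 0 in this case too. Now α is a form.

Given ζ and π, put α′ = α + 6ζ and π′ = 2⌊π/2⌋. The inequalities dπ(e) ≤ 1 − α′(e) have even right sides, so π′ also satisfies them. Thus α′ + dπ′ is odd and lies in [−1,1], and hence equals ±1 on every edge. It is congruent to d(γ + π′) modulo 3. So γ + π′ is a proper coloring extending ψ. ∎

### 4.3. Obstructions to freeness

Let Q₀ be a quadrangulation of Σ₀. If Σ₀ is orientable, put Σ = Σ₀ and Q = Q₀. Otherwise, let Σ be the orientable double cover, let Q be the lift of Q₀, and let σ be the orientation-reversing deck transformation. *Invariant* means σ-invariant. In the orientable case, all references to σ are to be ignored.

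In Sections 4.3 and 4.4, the symbols B, k = |E(B)|, g and κ refer to Q and Σ. We fix λ = λ(n₀) from Lemma 5, for some n₀ ≥ max(g,2).

Put 𝓗 = H₁(Σ;ℝ) and n = dim 𝓗. Let Λ be the lattice of integer classes in 𝓗, and let 𝓗_∂ be the span of the cuffs. The quotient 𝓗/𝓗_∂ is the homology of the closed surface obtained by capping the cuffs, and has dimension g.

Forms vanishing on B are exactly the real 1-cycles of the dual graph. So each such form ζ has a class [ζ] ∈ 𝓗. We use three standard facts.

- [ζ] = 0 if and only if ζ = dπ for some π vanishing on V(B).
- Λ consists of the classes of integer forms.
- If 1_C is the indicator function of a boundary cycle C, then [d1_C] is the class of C, up to sign.

Suppose that Q₀ is not free. Fix a coloring ψ of its boundary that satisfies the constraint but does not extend. Lift ψ, and the form α of Lemma 7, to Q. Let Φ be the polytope of forms φ on Q with |φ| ≤ 1 and φ = δ_ψ on B.

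For φ ∈ Φ, define the residual digraph D_φ on the faces of Q as follows. Every directed non-boundary edge e with φ(e) < 1 gives an arc e* from the face on its left to the face on its right. This arc has capacity 1 − φ(e). A circulation f within these capacities gives a form ζ(e) = f(e*) − f(ē*), where ē is the reverse of e. This form satisfies φ + ζ ∈ Φ.

**Lemma 8.** *One of the following holds.*

- **(O1)** *Φ is empty.*
- **(O2)** *There are an invariant φ ∈ Φ, an integer d ≥ 1 and an arc set F with cap(F) ≤ 48d, such that the directed cycles of D_φ − F span a subspace of codimension at least d in 𝓗.*
- **(O3)** *The same holds with cap(F) ≤ λd and with 𝓗/𝓗_∂ in place of 𝓗.*

*Proof.* Suppose that none of them holds.

*The cuffs.* For a directed path W, put slack_φ(W) = |W| − φ(W). We claim that some φ₁ ∈ Φ gives slack at least 24 to every path joining distinct cuffs. This is vacuous if there are fewer than two cuffs.

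Otherwise, choose φ₁ to maximize the minimum slack of such a path. By concavity we may take φ₁ invariant. Suppose that this minimum is less than 24. By the minimax theorem, there are paths W₁,…,W_m of minimum slack and positive weights a_j summing to 1 such that

(2)  ∑ a_j ζ(W_j) ≥ 0 whenever φ₁ + ζ ∈ Φ.

Each map [ζ] ↦ ζ(W_j) is a well-defined linear functional on 𝓗. It is nonzero, as one sees by taking ζ = d1_C for the cuff C where W_j starts. By Carathéodory's theorem, we may assume that these m functionals are affinely independent. Their rank d then satisfies d ≥ max(1, m−1) ≥ m/2.

Let F consist of the arcs e* of D_{φ₁} for which e is a directed edge of some W_j. Then cap(F) ≤ 24m ≤ 48d. The form ζ of a directed cycle avoiding F satisfies ζ(W_j) ≤ 0 for every j. Applying (2) to a small multiple of ζ shows that all these values are zero. Thus (O2) holds, a contradiction. The claim follows.

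Now take any numbers y_i ∈ [0,24], one for each boundary cycle C_i. Measure distances with the nonnegative lengths 1 − φ₁(e), and put

π(v) = min_i (y_i + dist(C_i,v)).

By the claim, π = y_i on C_i. Also dπ ≤ 1 − φ₁. Hence

(3)  φ₁ + dπ ∈ Φ and [dπ] = ∑ y_i [d1_{C_i}].

*The genus.* The set Φ is a nonempty flow polytope with integer data, so it has an integer point. Averaging that point with its σ-image gives an invariant half-integral φ₀ ∈ Φ. Every arc of D_{φ₀} has capacity at least 1/2.

Using a spanning tree of the dual graph, label the arcs so that the label of each cycle is its class in 𝓗/𝓗_∂. Since (O3) fails, Lemma 5 applies. It gives φ₂ ∈ Φ with

[φ₁ − α] + [φ₂ − α] ∈ 24Λ + 𝓗_∂.

By (3), we can change φ₁ within Φ so that this sum lies in 24Λ. Then

(φ₁ + φ₂)/2 = α + 12ζ + dπ

for an integer form ζ vanishing on B and a function π vanishing on V(B).

In the orientable case, Lemma 7 now shows that ψ extends. In the non-orientable case, average with the σ-image. The result is α + 6(ζ + σζ) + d((π + σπ)/2). Each of its terms descends to Q₀, so ψ again extends by Lemma 7. This is a contradiction. ∎

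### 4.4. Cutting along an obstruction

Define the *potential* of Q₀ by

p = k + 1000κ + 21λg.

For a face h of a subgraph of Q₀, let p(h) be the potential of (Q₀)_h, with the same λ. It is computed from any one face of the lifted subgraph lying over h.

**Lemma 9.** *Suppose that Q₀ is not free and that Σ₀ is neither a disk nor a cylinder. Then Q₀ has a reduced subgraph with at most 8p edges such that, among its faces that are neither disks nor cylinders,*

1. *every face h has p(h) ≤ p − 1, and*
2. *at most 1602 faces have p(h) > 0.95p.*

*Proof.* We construct an invariant subgraph of Q and project it to Q₀. The surface Σ is not the sphere, because none of (O1)–(O3) can hold there.

We will give each face f of Q an integer *level* ι(f), with ι(σf) = −ι(f). For t ∈ ℤ + ½, let X_t be the set of edges separating a face of level less than t from a face of level greater than t. Let k_t⁻ and k_t⁺ be the numbers of edges of B on faces of level less than t and greater than t, respectively. Our subgraph will have the form

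X = B ∪ Y ∪ ⋃_{t∈T} X_t.

Here Y is an invariant edge set and T is a set of at most four thresholds, with T = −T in the non-orientable case.

A face h of X lies between two consecutive thresholds t < t′. Counting the sides of edges facing these levels gives

(4)  |h| ≤ k + (|X_t| − k_t⁻) + (|X_{t′}| − k_{t′}⁺) + 2|Y|.

If there is no lower or no upper threshold, the corresponding term is omitted.

For a set U of faces of Q, let ∂U be the set of non-boundary edges with exactly one side in U. Let b(U) be the sum of δ_ψ over the edges of B on faces in U, directed with the surface on their left. Since α is a form, b vanishes on the set of all faces. Hence

|b({ι < t})| = |b({ι > t})| ≤ min(k_t⁻, k_t⁺).

*Case (O1).* By the max-flow min-cut theorem, some U satisfies |∂U| < |b(U)|.

In the non-orientable case we have b(σU) = −b(U), and hence b(U∖σU) = b(U). Moreover,

|∂(U∖σU)| + |∂(σU∖U)| ≤ |∂U| + |∂(σU)|.

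So we may replace U by U∖σU and assume that U and σU are disjoint.

Give level −1 to U, level 1 to σU, and level 0 to the other faces. Take Y = ∅ and T = {−½, ½}, or T = {−½} in the orientable case. By (4), every face of X has length less than k. Also |E(X)| ≤ 2k.

*Cases (O2) and (O3).* Replace F by F ∪ σF and put s = cap(F). Then s ≤ 96d in case (O2), and s ≤ 2λd in case (O3). In both cases s ≤ p.

Let Y be the set of non-boundary edges with neither dual arc present in D_φ − F. The two capacities of an edge sum to 2, so 2|Y| ≤ s.

Number the strong components of D_φ − F in topological order, and let i(f) be the number of the component containing f. Put ι(f) = i(f) in the orientable case, and ι(f) = i(f) − i(σf) otherwise. The map σ sends an arc f → f′ to an arc σf′ → σf. So in either case ι is constant on strong components and increases strictly along arcs between different components.

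Direct each edge e of X_t with the higher level on its left. Then e* is absent from D_φ − F, so ∑(1 − φ(e)) ≤ s. Summing the face equations over {ι > t} gives |∑ φ(e)| = |b({ι > t})|. Hence

|X_t| ≤ min(k_t⁻, k_t⁺) + s.

For every choice of T we therefore have

(5)  |h| ≤ k + 3s for all faces h of X, and |E(X)| ≤ 3k + 5s ≤ 8p.

Call a face h *heavy* if cr(h) < d/3 in case (O2), or if g(h) > g − d/3 in case (O3). We make three observations.

- A face contained in a non-heavy face is not heavy.
- A face h of X on which ι is constant is not heavy. Indeed, every edge inside h has a dual arc in D_φ − F, so all faces of Q in h lie in one strong component. The cycle space of a strongly connected digraph is spanned by its directed cycles. Thus cr(h) ≥ d in case (O2), and g(h) ≤ g − d in case (O3).
- Unless Σ₀ is the Möbius band, two disjoint faces cannot both be heavy. In case (O2) this follows from Lemma 3(2), because n ≥ d and n = 1 only when Σ is a cylinder. In case (O3), a heavy face has genus greater than g/2.

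Suppose that Σ₀ is not the Möbius band. If B ∪ Y has no heavy face, take T = ∅. Otherwise, let j be the least integer for which B ∪ Y ∪ X_{j+½} has a heavy face consisting of levels at most j. Take T = {j ± ½, −j ± ½}.

With this choice no face of X is heavy. Faces below level j are not heavy, by the choice of j. Faces at level j have constant level. Faces above level j are disjoint from a heavy face.

If Σ₀ is the Möbius band, take T = {−½, ½}. A heavy face then has only positive or only negative levels, so it is not invariant.

*Reducing X.* In all three cases, delete the components of X that lie in disks in the interior of Σ. This preserves invariance. Each new face arises from a unique old face by filling in disks. This does not increase its length and does not change its genus or corank. Lemma 3(1) now applies, so κ(h) ≤ κ and g(h) ≤ g for every face h.

In case (O1), the potential decreases because the length decreases. For a non-heavy face in the other cases, (5) gives

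- p(h) ≤ p + 288d − 1000d/3 < p in case (O2);
- p(h) ≤ p + 6λd − 7λd < p in case (O3).

If Σ₀ is the Möbius band, every non-invariant face projects homeomorphically and has κ(h) ≤ 2, so it is a disk or a cylinder. This proves (1).

For the Möbius band, at most one face is non-orientable, so (2) holds as well. For any other Σ₀ we have n ≥ 2 and κ ≤ 3n. The face lengths sum to at most 16p, so at most 1600 faces are longer than p/100. Any other face with p(h) > 0.95p satisfies g(h) > 0.94g or κ(h) > 0.94κ. At most one face satisfies the first inequality. The second implies cr(h) < 0.06κ < n/3, so at most one face satisfies it, by Lemma 3(2). This proves (2). ∎

### 4.5. The recursion

**Proposition 10.** *A quadrangulation of a surface of Euler genus g with boundary length k has a decomposition with 2^{O(k + g log³(g+2))} vertices.*

*Proof.* Fix λ = λ(2g+2). This value is valid for the surface and for every piece cut from it. The initial potential is O(k + λg).

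Let S(p) be the number of vertices needed to decompose any quadrangulation of Euler genus at most g and potential at most p. For a free quadrangulation take H = B. For disks and cylinders use (Q1) and Lemma 6.

In all other cases apply Lemma 9. It produces at most 16p faces, each of length at most 16p. Consequently, for an absolute constant A,

S(p) ≤ 16p·A^p + 1602·S(p−1) + 16p·S(⌊0.95p⌋).

By induction, S(p) ≤ A₁^p for a sufficiently large absolute constant A₁. ∎

## 5. The upper bound in Theorem 1

Let G be admissible, and put N = g + k. If B is empty and G is planar, then the empty subgraph is a decomposition, by Grötzsch's theorem. Assume that this is not the case. In particular, Σ is not the sphere.

Consider an open disk that is a face of a subgraph and has length at most 5. Since G is triangle-free and Σ is not the sphere, its boundary walk is a cycle. So the disk is a face of G. It follows that the pieces cut from G below remain admissible.

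**Step 1: non-contractible 4-cycles.** We cut G into 2^{O(N)} pieces, each of boundary length O(N) and of one of two kinds:

- (I) pieces with no non-contractible 4-cycle other than boundary cycles;
- (II) cylinders bounded by two 4-cycles.

Consider the subsurfaces homeomorphic to Σ that are obtained by removing, for some of the cuffs, the region between the cuff and a 4-cycle surrounding it. Choose a minimal one, Σ′.

Each removed region is a union of disks or is a cylinder. In the latter case, cut it along a non-contractible 4-cycle chosen so that the region between that cycle and the original cuff is minimal. All the resulting pieces are of kind (I) or (II).

If Σ′ is not of kind (I), cut it along a non-contractible 4-cycle that is not a boundary cycle. This creates at most five pieces, each of boundary length at most k + 8. Each has smaller κ than Σ′. Otherwise, by Lemma 3(1), the 4-cycle would lie in an annular neighborhood of a cuff of Σ′, contrary to minimality.

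Repeat the procedure in these pieces. The recursion has depth at most κ(Σ) = O(N), so the stated bounds follow.

**Step 2: pieces of kind (II).** By Theorem A for the cylinder with k = 8, each has a decomposition whose size is bounded by an absolute constant.

**Step 3: pieces of kind (I).** Subdivide one edge of each boundary 4-cycle, apply (Q5), and undo the subdivisions. Property (a) is preserved, because a coloring of an edge extends to a vertex subdividing it. No disk face of length 4 contains a subdividing vertex, because G is triangle-free.

We obtain a subgraph H′ all of whose faces satisfy (a), and whose faces other than disks of length 4 have total length O(N). Let H″ consist of the boundaries of these exceptional faces together with the boundary of the piece. It has O(N) edges.

Each disk face of H′ of length 4 is a face of G. So every face of H″ either satisfies (a) or is quadrangulated by G. A quadrangulated face has Euler genus at most g and length O(N). By Proposition 10, it has a decomposition with 2^{O(N + g log³(g+2))} vertices.

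The union of these subgraphs over all 2^{O(N)} pieces is a decomposition of G with 2^{O(k + g log³(g+2))} vertices. ∎

## 6. The lower bound in Theorem 1

### The construction

Fix r ≥ 1. Start with a quadrilateral bounding a disk. Give each of its edges length 4r, and call one of its vertices the newest.

In round j = 1,…,r, split every current quadrilateral q as follows. Let u be its newest vertex and let v be the opposite vertex. Insert a new vertex inside q and join it to u and v by edges of length 4r − 2j. Call the resulting u–v path P_q.

After round r, replace each edge by a path of the prescribed length. Call the result the *skeleton*. It has more than 2^r vertices, and its outer cycle C has length 16r.

Each inner face of the skeleton is bounded by a cycle K of even length at least 8. Fill this face with the Cartesian product of K and a path of length |K|. Close the innermost cycle with a new vertex adjacent to every second vertex of that cycle.

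The result G₀ is a quadrangulation of the disk in which every 4-cycle bounds a face. So G₀ is bipartite and admissible. A path through the interior of a filling, between two vertices of K, is strictly longer than their distance in K.

Let G_q be the part of G₀ in the closed disk bounded by q. Then **P_q is the unique shortest u–v path in G_q**.

To see this, note that every shortest u–v path lies in the skeleton. The unsubdivided skeleton is bipartite, so such a path consists of an even number of its edges. Four or more edges have total length at least 8r > |P_q|. The only other two-edge routes are the two halves of the boundary of q, because no later vertex inside q is joined to both u and v. These halves consist of older, and hence longer, edges.

**Lemma 11.** *Suppose that the part of an embedded graph G in some closed disk is G₀. Then every decomposition H of G that contains C contains the skeleton.*

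*Proof.* By induction on the rounds, it suffices to show that if H contains the boundary of q, then it contains P_q. Suppose instead that an edge e of P_q lies inside a face h of H. This face lies inside q.

Let f be the distance from u in G_q − e. By the uniqueness of P_q, we have f(v) > |P_q|. Since G_q − e is connected and bipartite, ψ = f mod 3 is a proper coloring of it, and δ_ψ = df. In particular, δ_ψ sums to zero on each boundary walk of h.

The face h is not of type (d), because G_q is bipartite. In cases (a), (b) and (c), the restriction of ψ to the boundary of h extends into h; for (c) we use (Q4). We obtain a coloring χ of G_q that agrees with ψ on the boundary of q.

As G_q is a quadrangulated disk, δ_χ sums to zero on every cycle. Comparing P_q with half of the boundary of q gives δ_χ(P_q) = f(v) > |P_q|. This is impossible. ∎

Taking G = G₀, with C as the cuff, gives β(0,16r) > 2^r.

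### Replacing the boundary by genus

We use Müller's theorem [M] in the following form. Every nonempty set of maps from a finite set of terminals to three colors that is closed under permuting the colors is the set of restrictions of the 3-colorings of some triangle-free graph.

Fix such a gadget, with terminals a, a′, x, x′, for the condition "a and a′ have the same color, or x and x′ have the same color". Fix also a two-terminal gadget for equality. In both gadgets the terminals are necessarily pairwise non-adjacent.

Add to G₀ new vertices x₀,…,x_{16r} and the edge x₀x_{16r}. For the i-th edge of C, add a copy of the first gadget. Using equality gadgets, join its terminals a and a′ to the ends of that edge, and join x and x′ to x_{i−1} and x_i. The resulting graph G is triangle-free and has O(r) edges outside G₀.

The graph G is not 3-colorable, since a proper coloring of C forces all the x_i to have the same color. However, G − e is 3-colorable for every edge e of C. Give both ends of e the color 0, and color the rest of G₀ with 1 and 2 according to its bipartition. Let the color of the x_i change only at the index of e.

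Draw G₀ in a closed disk on the sphere and place the other vertices outside the disk. Route each remaining edge over its own handle, and add one unused handle. The surface has Euler genus O(r). Every cycle not contained in G₀ is non-contractible, so G is admissible. Outside the disk, G has a single face, and this face has positive genus.

Let H be a decomposition of G, and suppose that an edge e of C lies inside a face h of H. Then h contains the outer face of G. So h is neither quadrangulated nor a cylinder, and it must satisfy (a). But then a 3-coloring of G − e can be changed inside h to give a 3-coloring of G, a contradiction.

Hence C ⊆ H, and Lemma 11 gives |V(H)| > 2^r. Thus β(g,0) ≥ 2^{Ω(g)} for large g. Since β is monotone in both arguments, the two constructions give the lower bound in Theorem 1. ∎

## 7. Proof of Theorem 2

Suppose that a quadrangulation Q₀ of a closed surface of Euler genus g is not free. Use the notation of Section 4.3, with λ = λ(2g+2).

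There are no cuffs and 0 ∈ Φ, so we may take φ₀ = 0 in the proof of Lemma 8. That proof shows that (O3) holds with φ = 0, for some d with 1 ≤ d ≤ 2g. Let Y be the subgraph of Q formed by the edges dual to F. It has at most λd edges.

The curves avoiding Y span a subspace of codimension at least d in 𝓗. By Poincaré–Lefschetz duality, the cycles of Y span a subspace of dimension at least d. Choose a spanning forest of Y and d further edges whose fundamental cycles have independent classes. Every cycle in the resulting graph is homologically nontrivial.

A graph with m edges and cycle rank d ≥ 1 has a cycle of length O((m/d) log(d+1)) [BS]. So Q has a homologically nontrivial cycle of length O(λ log(g+2)) = O(log⁴(g+2)). Its projection to Q₀ is a closed walk that is not null-homotopic. This walk contains a non-contractible cycle of no greater length. ∎
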